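\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bi}{{\bf i}}
\newcommand{\ba}{\overline{a}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}

\title[Quantum invariants and Dubois' torsion]{Quantum Invariants of the Double of a Knot Complement and Dubois' Torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjecture of Frohman and Kania-Bartoszynska that the Witten-Reshetikhin-Turaev invariants of the double of a sufficiently regular knot complement detect the $A$-ideal. Under the hypotheses used in their paper, the invariant of a peripheral skein at level $r$, divided by $r$, converges to $1/4\pi$ times the integral of the skein against Dubois' torsion. Thus the heat kernel regularization in their global formula can be replaced by the quantum invariant itself. A local version of the formula holds for every knot.
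\end{abstract}

\maketitle

\section{Introduction}

There are two reasons to expect the quantum invariants of a knot to see the representations of its group. One is algebraic: the Kauffman bracket skein module at $t=-1$ is a ring of characters \cite{B,PS}, and this leads to a deformation of the $A$-polynomial \cite{FGL}. The other is Witten's asymptotic conjecture \cite{W}. It predicts that for large $r$ the invariant $Z_r(M)$ is an integral over the $SU(2)$-characters of $M$, with phase given by the Chern-Simons invariant and modulus by the square root of Reidemeister torsion.

Frohman and Kania-Bartoszynska \cite{FKB} combined the two when $M$ is the double of a knot complement $E$. Under regularity assumptions they showed that integration against Dubois' torsion $d\tau$ gives a seminorm on the skein algebra $K_{-1}(T^2)$ of the boundary, whose radical is the $A$-ideal. When the singularities of the representation variety are tame, they expressed the integral as a limit of heat kernel integrals. That limit resembles the invariant $Z_r(M,f)$ of a peripheral skein $f$. They conjectured that for knots with a sufficiently regular representation variety
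\begin{equation}\label{seminorm}
\|f\|=\limsup_{r\to\infty}\frac1r\,|Z_r(M,f)|
\end{equation}
is also a seminorm whose radical is the $A$-ideal. They explained how this would follow from Witten's conjecture, provided that restriction of characters to the boundary is an embedding off a finite set and that the singular characters contribute nothing.

Witten's conjecture is known for many Seifert manifolds, see \cite{AH}. For knot complements the closest results are those of Charles and March\'e \cite{CM}. They conjectured that the vector $Z_r(E)$ concentrates on the image of the character variety, with the square root of the torsion as its symbol. They proved this for the figure eight knot, and Charles \cite{C} proved it for torus knots. These proofs start from explicit recurrences for the colored Jones polynomials. We know of no earlier proof of such a statement from hypotheses on the character variety alone.

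In this paper we prove the conjecture of \cite{FKB}, taking ``sufficiently regular'' to mean the two hypotheses used there: tame singularities, and an embedding off a finite set. We show that the limit exists, and that
\begin{equation}\label{main}
\lim_{r\to\infty}\frac1r\,Z_r(M,f)=\frac1{4\pi}\int_{X^i(E)}f\,d\tau ,
\end{equation}
where $X^i(E)$ is the space of irreducible $SU(2)$-characters. Tameness alone makes (\ref{seminorm}) a seminorm. For its radical to be the $A$-ideal, it suffices that each algebraic component of the image of $X^i(E)$ contain an arc that is covered once. For an arbitrary knot we prove a local form of (\ref{main}).

The proof pairs the vectors of two handlebodies, regarded as Lagrangian states. This point of view goes back to Jeffrey and Weitsman and is developed in \cite{CM,D2}; Andersen \cite{A} has another construction of handlebody states. We rely on Detcherry's description of curve operators \cite{D1}, which extends \cite{MP}, and on the Yang-Mills measure \cite{BFK,MN}. Detcherry's expectation that pants decompositions adapted to a representation should give its contribution to $Z_r$ is recorded in \cite{DLS}. To reach the abelian characters we take a connected sum that makes them irreducible, a device familiar from instanton homology.

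Section 2 concerns representations and torsion. In section 3 we localize curve operators and describe the vector of a handlebody. Section 4 writes $Z_r(E)$ locally as an oscillatory integral, and section 5 shows that the abelian representations do not contribute. The global results are in section 6, where we check the constant on the trefoil and show that some regularity is necessary.

\section{Representations and torsion}

This section fixes notation and turns tameness into a condition that we can use. We write $\lesssim$ and $\asymp$ for inequality and equality up to positive constant factors.

\subsection{Dubois' torsion}

Let $G=SU(2)$ be the unit quaternions, with Riemannian volume $\nu$ of total mass $2\pi^2$. Its Lie algebra is $\bR^3$ with the dot product, and a lower dot denotes the adjoint action. Let $X(N)$ be the space of conjugacy classes of representations $\pi_1(N)\to G$.

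Let $E$ be the exterior of a knot $K\subset S^3$, with meridian $\mu$ and longitude $\lambda$, and let $\psi:X(E)\to X(T^2)$ be restriction. The {\em $A$-ideal} $A(K)\subset K_{-1}(T^2)$ consists of the polynomial functions that vanish on $\psi(X^i(E))$. Its zero set is the {\em $A$-curve}. The {\em radical} of a seminorm is the set of $f$ such that $\|ff'\|=0$ for all $f'$. Call an irreducible character {\em simple} if no other irreducible character has the same image under $\psi$.

Choose a splitting $E=H_1\cup_\Sigma C$ of genus $g\geq2$. Here $H_1$ is a handlebody, and $C$ is $T^2\times I$ with $g-1$ one-handles attached inside a disk that misses $\mu$ and $\lambda$. Then
\begin{equation}\label{surface}
\pi_1(\Sigma)=\Big\langle \mu,\lambda,a_j,b_j\ \Big|\ [\lambda,\mu]\prod_{j=2}^g[a_j,b_j]\Big\rangle ,
\end{equation}
where the $a_j$ bound the cocores of the handles. We view words as functions on $\operatorname{Hom}(\pi_1(H_1),G)=G^g$. The representations of $E$ are the zeros of $\ba=(\log a_2,\dots,\log a_g)$. Where $\mu=e^{\theta P}$ with $0<\theta<\pi$ and $|P|=1$, put
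\begin{equation}
v=(P-b_2^{-1}.P,\ \dots,\ P-b_g^{-1}.P)\in\bR^{3g-3}.
\end{equation}
Differentiating (\ref{surface}) gives $v\cdot d\ba=0$ at representations of $E$, and $v\neq0$ at the irreducible ones. An irreducible $\rho$ is {\em regular} if $\dim H^1(E;Ad\rho)=1$, or equivalently if the image of $d\ba$ is all of $v^\perp$. The regular characters form a $1$-manifold, on which $\psi$ is an immersion.

For a handlebody $H$ of genus $g$, let $\tau_H$ be the density on the irreducible part of $X(H)$ obtained by dividing $\nu^g$ by $\nu$ along the orbits of conjugation. As the center acts trivially, $\tau_H$ is $2(2\pi^2)^{g-1}$ times the image of Haar measure. If $F$ is a submersion to a Euclidean space, multiplication by $\delta(F)$ turns a density into a density on $F^{-1}(0)$. By \cite[Section 3]{FKB}, the absolute value of Dubois' torsion \cite{Du} on the regular characters is
\begin{equation}\label{torsion}
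d\tau=|v|\,\delta(\ba^\perp)\,\tau_{H_1},
\end{equation}
where $\ba^\perp$ is the component of $\ba$ in $v^\perp$.

\subsection{Regular knots}\label{model}

Let $\rho_\theta$ be the abelian representation with $\mu=e^{\theta\bi}$, and let $\Delta$ be the Alexander polynomial. Fix $0<\theta_0<\pi$. Near $\rho_{\theta_0}$ the tuples with $\mu$ of the form $e^{\theta\bi}$ make up a slice in $G^g$, on which the circle $e^{\bR\bi}$ acts. For fixed $\theta$, the derivative of $\ba$ along the slice at $\rho_\theta$ is the sum of an isomorphism of $\bR^{g-1}$ and an endomorphism of $\bC^{g-1}$. The determinant of the latter is $\Delta(e^{2i\theta})$ up to a nonvanishing factor. Let $k$ be its corank at $\theta_0$.

Let $q$ be the component of $\ba$ in the image of the derivative at $\theta_0$. Complete it to equivariant analytic coordinates $(\theta,q,z)$, with $z\in\bC^k$ and $\rho_\theta=(\theta,0,0)$. Let $\Omega(\theta,z)\in\bC^k$ be the other component of $\ba$, restricted to $q=0$. Then $\ba$ and $(q,\Omega)$ generate the same ideal of smooth functions. By equivariance $\Omega$ is odd in $z$, so
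\begin{equation}\label{cubic}
|\Omega|\lesssim|z|\,(|\theta-\theta_0|+|z|^2).
\end{equation}
If $k=1$ then $\Omega=zF(\theta,|z|^2)$ for a complex valued analytic function $F(\theta,w)$, and $|F(\theta,0)|\asymp|\Delta(e^{2i\theta})|$.

\begin{defi}
The knot $K$ is {\em regular} if all its irreducible representations are regular, and if $k=1$ and $dF(\theta_0,0)\neq0$ whenever $\Delta(e^{2i\theta_0})=0$.
\end{defi}

The second condition is automatic at a simple root of $\Delta$. It does not depend on the splitting. Indeed, $2k$ is the dimension of the space of first order deformations of $\rho_{\theta_0}$ that fix $\mu$. When $k=1$, we have $\partial_\theta F\neq0$ exactly when the root is simple, and $\partial_wF\neq0$ exactly when these deformations are obstructed at third order.

Integrating out the auxiliary real variable in the definition of {\em tame singularities} in \cite[Section 4]{FKB} shows that tameness implies
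\begin{equation}\label{tame}
\inf_U\ \limsup_{\epsilon\to0}\ \epsilon^{4-3g}\int_{U\cap\{|\ba|\leq\epsilon\}}|v|\,\nu^g=0 .
\end{equation}
Here $U$ runs over the neighborhoods in $G^g$ of the set of representations that are not regular. We use nothing else about tameness.

\begin{prop}
A knot with tame singularities is regular.
\end{prop}

\begin{proof}
If $K$ is not regular, we exhibit sets in a slice that shrink to a nonregular representation, on which $|\ba|\lesssim\epsilon$ and $\int|v|\gtrsim\epsilon^{3g-4}$. This contradicts (\ref{tame}).

Suppose $\rho$ is irreducible and $\dim H^1(E;Ad\rho)=k\geq2$. A slice at $\rho$ has coordinates $(q,z)\in\bR^{3g-3-k}\times\bR^k$ with $|\ba|\lesssim|q|+|z|^2$, and $|v|\asymp1$. The set $|q|\leq\epsilon$, $|z|\leq\epsilon^{1/2}$ has volume $\asymp\epsilon^{3g-3-k/2}\geq\epsilon^{3g-4}$.

Now work near $\rho_{\theta_0}$. Each $b_j$ is within $O(|v|)$ of the circle $e^{\bR\bi}$, and by (\ref{surface}) $\lambda$ is within $O(|\ba|)$ of it. Since $\mu$, $\lambda$ and the $b_j$ generate $\pi_1(E)$, we get $|z|\lesssim|v|+|\ba|$. For $\varrho\gg\epsilon$ consider the set
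\[
|q|\leq\epsilon,\qquad \varrho\leq|z|\leq2\varrho,\qquad|\theta-\theta_0|\leq\varrho^2 .
\]
The integral of $|v|$ over it is $\gtrsim\epsilon^{3g-3-2k}\varrho^{2k+3}$. If $k\geq2$, take $\varrho=\epsilon^{1/3}$ and use (\ref{cubic}). If $k=1$ and $dF(\theta_0,0)=0$, then $|\Omega|\lesssim\varrho^5$ on this set, and we take $\varrho=\epsilon^{1/5}$.
\end{proof}

\subsection{Examples}\label{examples}

The irreducible characters of a hyperbolic twist knot lie on an irreducible plane curve $p_0(y)+x^2p_1(y)=0$, where $p_0$ has simple roots and is prime to $p_1$ \cite{NT}. Such a curve is smooth, and the character scheme is reduced \cite{LT}. The roots of $\Delta$ are simple, so the knot is regular. Restriction to the boundary is birational on the canonical component \cite{Dun}. Hence all but finitely many irreducible characters are simple.

For the $(p,q)$ torus knot all irreducible representations are regular and the roots of $\Delta$ are simple, so this knot is regular too. The space $X^i(E)$ is a union of arcs parametrized by $\theta$, with distinct endpoints \cite{K,Du}. Each arc maps into one of the two curves $\lambda\mu^{pq}=\pm1$, and in general the images overlap. On each curve that occurs, however, the arc with the least endpoint begins with simple characters.

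\section{Curve operators}

The aim of this section is to describe the vector of a handlebody near an irreducible character. For semiclassical pseudodifferential operators and stationary phase we refer to \cite{Z}.

\subsection{Cutoffs}

Put $h=\pi/r$. We use the unitary theory of \cite{BHMV} at $t=-e^{ih/2}$, in Witten's normalization:
\begin{equation}\label{eta}
Z_r(S^1\times S^2)=1,\qquad Z_r(S^3)=\eta=\sqrt{2/r}\,\sin h\sim\frac{(2\pi h)^{3/2}}{2\pi^2}.
\end{equation}
The vector of a manifold with boundary is defined up to a phase, which will play no role. Vectors and operators below are sequences indexed by $r$, and $O(h^\infty)$ means $O(h^N)$ in norm for every $N$.

Let $K(\Sigma)$ be the skein algebra over $\bC[t^{\pm1}]$ of a closed surface of positive genus. A skein $s$ acts on the Hilbert space $V_r(\Sigma)$ by an operator $T_s$. Its value at $t=-1$ is a polynomial function $\sigma(T_s)$ on $X(\Sigma)$, the {\em symbol}; the symbol of a curve is minus its trace. Multicurves form a basis of $K(\Sigma)$, and we use this basis to regard polynomial functions as skeins. A simple closed curve acts by a Hermitian operator of norm at most $2$. Commutators in $K(\Sigma)$ are divisible by $t+1=O(h)$. Hence skein operators belong to the algebra $\cD$ of all operators $D$ such that
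\[
[T_{s_1},[\dots[T_{s_N},D]\dots]]=O(h^N)\quad\text{for all }N\geq0\text{ and all skeins }s_i .
\]

A {\em cutoff} is a finite sum of products $B=\phi_1(T_1)\cdots\phi_k(T_k)$, where the $T_i$ are Hermitian skein operators and the $\phi_i$ are smooth functions. The symbol of such a product is $\sigma(B)=\prod\phi_i(\sigma(T_i))$, and its support is $\bigcap\sigma(T_i)^{-1}(\supp\phi_i)\subset X(\Sigma)$. For a sum we add the symbols and take the union of the supports. Finitely many curves separate the points of $X(\Sigma)$, so the identity is a finite sum of cutoffs with arbitrarily small supports. We call this a partition of unity.

\begin{lemma}\label{cutoff}
A cutoff $B$ lies in $\cD$, and $\limsup\|B\|\leq\max|\sigma(B)|$. If $B$ and $B'$ have disjoint supports and $D\in\cD$, then $BDB'=O(h^\infty)$.
\end{lemma}

\begin{proof}
The spectra are bounded, so we may assume that the $\phi_i$ have compact support. By Duhamel's formula the $N$-fold commutators of $e^{icT}$ with skein operators are $O(h^N(1+|c|)^N)$. Fourier inversion gives $\phi(T)\in\cD$.

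Modulo sequences that tend to zero, the curve operators generate a commutative $C^*$-algebra. A point of its spectrum gives a homomorphism $K_{-1}(\Sigma)\to\bC$, that is, an $SL_2\bC$-character. Its values on simple closed curves lie in $[-2,2]$. For the torus this makes it unitary. In higher genus its mapping class group orbit is bounded, and such a character is unitary by \cite[Theorem C]{BGMW}. This proves the norm estimate.

If $\phi$ and $\phi'$ have disjoint supports, then $\phi(x)\phi'(x')(x-x')^{-N}$ is the Fourier transform of an integrable function $m$, and
\[
\phi(T)D\phi'(T)=\iint m(c,c')\,e^{icT}(\operatorname{ad}_T^ND)\,e^{ic'T}\,dc\,dc'=O(h^N).
\]
Let $B$ be a product, and let $\tilde B=\prod\tilde\phi_i(T_i)$, where $\tilde\phi_i=1$ near $\supp\phi_i$. It follows that $BD=BD\tilde B+O(h^\infty)$. If $B$ has empty support we can choose $\tilde B$ with empty support. Then $\|\tilde B\|\to0$, and so $B=O(h^\infty)$. In general choose $\tilde B$ with support disjoint from that of $B'$, and apply this to $\tilde BB'$.
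\end{proof}

\subsection{Action-angle charts}

Take a pants decomposition of $\Sigma$ by $d=3g-3$ curves, with planar dual graph. Its {\em chart} is the set of characters that are irreducible on every pair of pants. We recall two results.

First, the holonomy angles $x_e\in(0,\pi)$ of the curves and the twist parameters $\xi_e$ are action-angle coordinates on the chart \cite{Go,JW}. The symplectic form $\omega$ is the cup product formed with the dot product. The variable $x$ ranges over an open polytope, and $\xi$ over the torus dual to the lattice of integer vectors with even sum around each pair of pants.

Second, $V_r(\Sigma)$ has an orthonormal basis $\varphi_c$ indexed by the points $c$ of a coset of this lattice for which $hc$ lies in the polytope. The $e$-th curve acts by $-2\cos hc_e$. Detcherry \cite{D1} proved that for every multicurve $\gamma$ there are finitely many functions $F_j(x,h)$, smooth near $h=0$ over the open polytope, such that
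\begin{equation}\label{difference}
T_\gamma\varphi_c=\sum_jF_j(hc,h)\,\varphi_{c+j},\qquad\sum_jF_j(x,0)\,e^{ij\cdot\xi}=\sigma(T_\gamma).
\end{equation}
Planarity removes the signs in his general formula.

Our first curve will always be $\mu$. It does not separate, so after a linear change of coordinates and a fixed shift of $c$ we may assume that $c\in\bZ^d$, that $c_1=n$ is the color of $\mu$, and that $\xi\in(\bR/2\pi\bZ)^d$. Write $x=(\theta,x')$ and $\xi=(\xi_1,y)$. Multiplying $\varphi_c$ by $e^{iQ(hc')/h}$, for a real quadratic form $Q$, preserves the form of (\ref{difference}) and shifts $y$ by $\pm\nabla Q(x')$. We allow this change of coordinates.

Identify $\varphi_c$ with the normalized exponential $e^{ic\cdot\xi}$. Then (\ref{difference}) says that, over compact subsets of the polytope, skein operators are semiclassical pseudodifferential operators on the torus. For $\chi$ smooth with compact support in the chart, the Weyl quantization $\Op(\chi)$ preserves $V_r(\Sigma)$ up to $O(h^\infty)$, and we compress it to that space. By the symbol calculus it lies in $\cD$.

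\begin{lemma}\label{compare}
For a cutoff $B$ we have $\|\Op(\chi)B-\Op(\chi\sigma(B))\|\to0$. Moreover $\Op(\chi)B=O(h^\infty)$ if $\chi=0$ near $\supp B$, and $\Op(\chi)B=B+O(h^\infty)$ if $\chi=1$ near $\supp B$.
\end{lemma}

\begin{proof}
The first claim follows by approximating the $\phi_i$ uniformly by polynomials. For the second, after splitting $\chi$ we may assume that $B=\phi(T)B+O(h^\infty)$, where $\sigma(T)$ avoids $\supp\phi$ on $\supp\chi$. For $c\in\supp\phi$ ellipticity gives $\Op(\chi)=D_c(T-c)+O(h^\infty)$, uniformly in $c$. So $\Op(\chi)$ is $O(h^\infty)$ on the unit eigenvectors of $T$ with these eigenvalues, and there are only polynomially many of them. For the third, Lemma \ref{cutoff} gives $B=\chi_0(x)B+O(h^\infty)$, where $\chi_0(x)$ is a cutoff made from the pants curves, supported in the chart and equal to $1$ near $\supp B$. Apply the second claim to $\chi_0-\chi$.
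\end{proof}

The next lemma is a variant of the main result of \cite{DLS} in which one curve is prescribed.

\begin{lemma}\label{pants}
If $\rho\in X(C)$ is irreducible and $\rho(\mu)\neq\pm1$, then $\rho$ lies in the chart of a pants decomposition that contains $\mu$ and has planar dual graph.
\end{lemma}

\begin{proof}
Sliding a foot of the $j$-th handle parallel to $\mu$ replaces $b_j$ by $b_j\mu$, so we may assume that no $\rho(b_j)$ is central. Cut $\Sigma$ along $\mu,b_2,\dots,b_g$. We get a planar surface whose boundary holonomies $g_1,\dots,g_m$ have product $1$, with the two sides of each cut adjacent in the list. They are not central. They do not all commute, because $\rho$ is irreducible and $\rho(\lambda)$ commutes with $\rho(\mu)$.

Commutation is transitive on noncentral elements of $G$, so after a cyclic renumbering $g_1$ and $g_2$ do not commute. Let $m\geq4$. If $g_3,\dots,g_m$ do not all commute, split off a pair of pants containing the first two boundary curves. Otherwise they lie in a circle subgroup that contains $g_1g_2$, and so contains neither $g_1$ nor $g_2$. Then split off the second and third curves, which leaves the noncommuting pair $g_1,g_4$. In both cases $\rho$ is irreducible on the pair of pants, and the shorter list has the same properties. Continue until $m=3$. Only adjacent curves were joined, so the dual graph is planar.
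\end{proof}

\subsection{The vector of a handlebody}

Let $H$ be a handlebody bounded by $\Sigma$. The irreducible part of $L=X(H)$ is a Lagrangian submanifold of $X(\Sigma)$. Suppose that $(\theta,y)$ are coordinates on $L$ near a point $\rho$ of a chart. There $L$ is given by
\[
\xi_1=-\partial_\theta S,\qquad x'=\partial_yS
\]
for some function $S(\theta,y)$. For $u\in V_r(\Sigma)$ let $u(n,y)$ be its $n$-th Fourier coefficient in $\xi_1$, scaled so that $\|u\|^2=h\sum_n\int|u(n,y)|^2dy$. An {\em amplitude} is a sequence of functions that is bounded in $C^\infty$. Inside an amplitude, $o(1)$ denotes a sequence with fixed compact support that tends to zero in $C^\infty$.

\begin{lemma}\label{WKB}
There are a neighborhood $U$ of $\rho$ and an amplitude $\alpha$, with $|\alpha|^2d\theta\,dy\to\tau_H$ uniformly on $U\cap L$, such that
\[
(BZ_r(H))(n,y)=\frac{e^{iS(nh,y)/h}}{\sqrt2\,(2\pi h)^{d/4}}\,\big(\sigma(B)\alpha+o(1)\big)(nh,y)+O(h^\infty).
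\]
Here $B$ is any cutoff supported in $U$, or any $\Op(\chi)$ whose support meets $L$ only in $U$.
\end{lemma}

\begin{proof}
Let $u=Z_r(H)/\|Z_r(H)\|$. The quotient $K(H)/(t+1)$ is the ring of trace functions on $G^g$ \cite{B,PS}. So if the symbol of $s$ vanishes on $L$, then $sK(H)\subset(t+1)K(H)$. Every skein in $H$ can be pushed into a collar of $\Sigma$, so its vector is $O(\|Z_r(H)\|)$. Therefore
\begin{equation}\label{iterate}
T_{s_1}\cdots T_{s_N}u=O(h^N)\quad\text{if the symbols of all the }s_i\text{ vanish on }L.
\end{equation}
The class of bounded sequences satisfying (\ref{iterate}) is stable under $\cD$, and under $h^{-1}T_s$ for such $s$.

We now argue as in H\"ormander's characterization of Lagrangian distributions. At an irreducible character, $L$ is cut out to first order by the functions $\tr(a\gamma)-\tr\gamma$, where $a$ bounds a disk in $H$ and $\gamma\in\pi_1(\Sigma)$. This is because the $\rho(\gamma)$ span the quaternions. Hence any $\chi$ vanishing on $L$ is a smooth combination of polynomials $f_i$ vanishing on $L$, and
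\[
h^{-1}\Op(\chi)\in\sum_i\cD\,h^{-1}T_{f_i}+\cD .
\]
So the class is stable under $h^{-1}\Op(\chi)$. In particular $\Op(\chi)u=O(h^\infty)$ if $\chi$ vanishes near $L$.

By this and Lemma \ref{compare}, $Bu$ belongs to the class and is microlocalized in a compact subset of $U$. Up to $O(h^\infty)$ it is then a function of $(\xi_1,y)$ supported in a small box, which we place in $\bR^d$. Its unitary semiclassical Fourier transform in $\xi_1$ is a function of $(\theta,y)$, equal to $(Bu)(n,y)$ at $\theta=nh$. Write it as $e^{iS/h}\alpha_B$. Differentiating $\alpha_B$ amounts to applying $h^{-1}\Op(\chi)$, where on $U$ the symbol $\chi$ is $\xi_1+\partial_\theta S$ or a component of $x'-\partial_yS$. So all derivatives of $\alpha_B$ are bounded in $L^2$, and $\alpha_B$ is an amplitude. It is $O(h^\infty)$ away from $\supp B\cap L$.

Let $\alpha_0$ be the amplitude of $\Op(\chi_0)u$, where $\chi_0=1$ near $\rho$, and shrink $U$ so that $\chi_0=1$ on it. By Lemma \ref{compare}, $\alpha_B-\sigma(B)\alpha_0$ tends to zero in $L^2$, and hence in $C^\infty$.

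It remains to find $|\alpha_0|$. For large $r$, the number $\langle T_fu,u\rangle$ is the coefficient of the empty coloring when $f$ is expanded in colorings of a spine of $H$. This is the Yang-Mills measure of $f$, and it tends to the Haar integral of $f$ over $G^g$ \cite{BFK}, \cite[Section 5]{FKB}. By polynomial approximation $\|Bu\|^2$ tends to the Haar integral of $|\sigma(B)|^2$ for every cutoff $B$. So $|\alpha_0|^2d\theta\,dy$ tends weakly to Haar measure, and by equicontinuity it does so uniformly on a smaller $U$. Finally $\|Z_r(H)\|^2=\eta^{1-g}$, and (\ref{eta}) gives the stated normalization.
\end{proof}

\section{A local computation}

In this section $K$ is any knot. We express the localized pieces of $Z_r(E)$ as oscillatory integrals, and compute their norms at regular characters.

\subsection{The oscillatory integral}

From now on choose the splitting so that $\mu$ belongs to a free basis of $\pi_1(H_1)$. For instance, put $K$ in bridge position and join its maxima by tunnels. Let $H_2$ be the handlebody obtained from $C$ by gluing in a solid torus in which $\lambda$ bounds a disk. Its group is free on $\mu,b_2,\dots,b_g$. Put $L_i=X(H_i)$.

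The cobordism $C$ gives a map $R:V_r(\Sigma)\to V_r(T^2)$. A multicurve on $T^2$ can be moved off the attaching disk and drawn on $\Sigma$, and $R$ intertwines the two curve operators. For a cutoff $B$ on $\Sigma$ put
\[
Z[B]=RBZ_r(H_1).
\]
Then $Z[1]=Z_r(E)$, and for peripheral $f$
\begin{equation}
T_fZ[B]=Z[T_fB],\qquad Z_r(M,f)=\langle T_fZ_r(E),Z_r(E)\rangle .
\end{equation}
We take coordinates in $V_r(T^2)$ with respect to the eigenvectors of $T_\mu$, indexed by $1\leq n\leq r-1$. Choose their signs so that the solid torus above has coordinates $\sqrt{2/r}\,\sin nh$. If $\Pi_n$ is the projection of $V_r(\Sigma)$ on the $n$-th eigenspace of $T_\mu$, then
\begin{equation}\label{pairing}
\sqrt{2/r}\,\sin(nh)\,(Ru)_n=\langle\Pi_nu,Z_r(H_2)\rangle .
\end{equation}
In particular $\|R\|$ grows at most polynomially.

Near a point of $X(E)$ where $\mu$ is not central, let $\ell$ be the argument of the component of $\lambda$ in $\bR\oplus\bR P$. Thus $\lambda=e^{\ell P}$ on $X(C)$.

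\begin{prop}\label{integral}
If $\supp B$ misses $X(E)$, then $Z[B]=O(h^\infty)$. Let $\rho\in X(E)$ be irreducible with $\rho(\mu)\neq\pm1$. There are a neighborhood $U$ of $\rho$, coordinates $(\theta,y)$ on $U\cap L_1$, a real function $W$ and an amplitude $\alpha$ such that, for cutoffs $B$ supported in $U$,
\begin{equation}\label{osc}
Z[B]_n=(2\pi h)^{-(3g-4)/2}\int e^{iW(nh,y)/h}\big(\sigma(B)\alpha+o(1)\big)(nh,y)\,dy+O(h^\infty).
\end{equation}
Moreover:
\begin{enumerate}
\item[(a)] $\partial_yW$ and $\ba$ generate the same ideal $\cI$ of smooth functions on $U\cap L_1$;
\item[(b)] $\partial_\theta W\equiv\pm\ell+\mathrm{const}$ modulo $\cI$;
\item[(c)] if $\rho$ is regular, then $|\alpha|^2\delta(\partial_yW)\,d\theta\,dy\to\frac14\,d\tau$.
\end{enumerate}
\end{prop}

\begin{proof}
A curve bounding a disk in $H_1$ acts on $Z_r(H_1)$ by $-2\cos h$, and $RT_{a_j}=-2\cos h\cdot R$. So for large $r$ we have $Z_r(H_1)=B'Z_r(H_1)$ and $R=RB''$, with cutoffs $B'$ and $B''$ supported as near as we like to $L_1$ and to $X(C)$. Since $X(E)=L_1\cap X(C)$, the first claim follows from Lemma \ref{cutoff}.

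Take the chart of Lemma \ref{pants}. Translation in $\xi_1$ is the twist along $\mu$, which multiplies $\lambda$ by $e^{sP}$ and fixes the other generators. So the twist circle through $\rho$ meets $L_2$ in one point $\rho'$, and $X(C)$ is swept out by twisting $L_2$. Since $\mu$ is a free generator of both handlebody groups, $d\theta\neq0$ on $L_1$ and on $L_2$. The tangent spaces of their $\theta$-levels then project to Lagrangian subspaces of the $(x',y)$-space. For a generic $Q$ both subspaces are transverse to $dy=0$. Thus $(\theta,y)$ are coordinates on $L_1$ near $\rho$ and on $L_2$ near $\rho'$. Let $S_i$ and $\alpha_i$ be given by Lemma \ref{WKB}.

Choose a real $\chi(x,y)$ that equals $1$ near the twist circle and is supported in a thin tube around it. Then $\Op(\chi)$ commutes with $\Pi_n$. For small $U$, Lemma \ref{compare} gives
\[
\langle\Pi_nBZ_r(H_1),Z_r(H_2)\rangle=\langle\Pi_nBZ_r(H_1),\Op(\chi)Z_r(H_2)\rangle+O(h^\infty).
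\]
Apply Lemma \ref{WKB} to both vectors and use (\ref{pairing}). Since $h/\sqrt{2/r}=\frac12\sqrt{2\pi h}$, we obtain (\ref{osc}) with
\begin{equation}\label{Walpha}
W=S_1-S_2,\qquad\alpha=\frac{\alpha_1\overline{\alpha_2}}{4\sin\theta}.
\end{equation}

Near $\rho$ the submanifold $X(C)$ has the defining functions $Y=x'-\partial_yS_2$, whose restriction to $L_1$ is $\partial_yW$. The $\log a_j$ also vanish on $X(C)$, and the common kernel of their differentials is its tangent space $H^1(C;Ad\rho)$. So they generate the same ideal, which proves (a). On $X(C)$ the twist parameter measured from $L_2$ is $\xi_1+\partial_\theta S_2$, and it equals $\pm\ell$ modulo $2\pi$. Its restriction to $L_1$ is $-\partial_\theta W$, which proves (b).

For (c), work at a regular character. The Hamiltonian vectors of the components $Y_i$ are, up to sign, the coordinate vectors $\partial/\partial y_i$ of $L_2$ carried along by the twist. So they are represented by deformations $b_j\mapsto b_j\exp(\epsilon u_j)$ that fix the other generators. Conjugation by $e^{\epsilon P}$ is the deformation $u=-v$, so we may represent them by vectors $u^i\in v^\perp$. Let $J$ be the volume that the $u^i$ span in $v^\perp$.

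The deformation $u$ is Poincar\'e dual to the cycle $\sum a_j\otimes u_j$. Hence $dY_i=\pm u^i\cdot d\ba$, and
\[
\delta(\partial_yW)=J^{-1}\delta(\ba^\perp).
\]
Next evaluate $\tau_{H_2}$ on the coordinate vectors. Conjugation by two orthonormal vectors perpendicular to $P$ moves $\mu$ by orthogonal vectors of length $2\sin\theta$, and conjugation by $P$ moves the $b_j$ by $-v$. So
\[
|\alpha_2|^2\to4\sin^2\theta\,|v|\,J .
\]
Together with (\ref{Walpha}), these show that the limit in (c) is $\frac14|v|\,\delta(\ba^\perp)\,\tau_{H_1}$. This is $\frac14d\tau$ by (\ref{torsion}).
\end{proof}

The proof did not use that $E$ lies in $S^3$. It used only the splitting, with $\mu$ a free generator of $\pi_1(H_1)$.

\subsection{Regular characters}

\begin{theorem}[Local Formula]\label{local}
Let $K$ be any knot. Let $B$ and $B'$ be cutoffs whose supports meet $X(E)$ only in regular characters. Then $\|Z[B]\|^2=O(r)$, and
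\begin{equation}\label{localformula}
\lim_{r\to\infty}\frac1r\langle Z[B],Z[B']\rangle=\frac1{4\pi}\int\sigma(B)\overline{\sigma(B')}\,d\tau
\end{equation}
in each of the following cases:
\begin{enumerate}
\item[(i)] both supports lie in a sufficiently small neighborhood of one regular character;
\item[(ii)] all but finitely many characters in $\supp B\cap X(E)$ are simple.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (i) we may take $B=B'$, by polarization. Let $I(\theta)$ be the main term of (\ref{osc}) with $\theta$ in place of $nh$. If $U$ is small then $\partial_\theta W$ varies by less than $\pi$, and Poisson summation gives $h\sum_n|I(nh)|^2=\int|I|^2d\theta+O(h^\infty)$. By (a) and regularity, $\partial_yW$ is a submersion. Hence either the Hessian of $W$ in $y$, or its Hessian in $(\theta,y)$, is nondegenerate at $\rho$. Apply stationary phase to $I$ in the first case, and to its semiclassical Fourier transform in the second. Either way,
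\[
\int|I|^2d\theta=\int|\sigma(B)\alpha|^2\,\delta(\partial_yW)\,d\theta\,dy+o(1).
\]
As $1/r=h/\pi$, (c) gives (\ref{localformula}). A partition of unity gives $\|Z[B]\|^2=O(r)$ in general.

In case (ii), split $B$ and $B'$ by a partition of unity and discard the pieces whose supports miss $X(E)$. If the partition is fine enough, any two remaining pieces either fall under (i) or have disjoint supports. Let $B$ and $B'$ be pieces with disjoint supports. The images under $\psi$ of $\supp B\cap X(E)$ and $\supp B'\cap X(E)$ are compact sets with finite intersection. So for any $\epsilon>0$ there is a real peripheral polynomial $f$ such that $\int|(1-f)\sigma(B)|^2d\tau$ and $\int|f\sigma(B')|^2d\tau$ are less than $\epsilon$. Now
\[
\langle Z[B],Z[B']\rangle=\langle Z[(1-T_f)B],Z[B']\rangle+\langle Z[B],Z[T_fB']\rangle .
\]
By (i) and the Cauchy-Schwarz inequality, the left side is $o(r)$.
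\end{proof}

Since $R$ intertwines peripheral curve operators, it intertwines functions of them. This gives a statement about $Z_r(E)$ alone.

\begin{cor}\label{pillow}
Let $K$ be any knot and let $B$ be a cutoff on $T^2$. If $\supp B$ misses $\psi(X(E))$, then $BZ_r(E)=O(h^\infty)$. If $\psi^{-1}(\supp B)$ consists of regular characters, all but finitely many of them simple, then
\[
\lim_{r\to\infty}\frac1r\|BZ_r(E)\|^2=\frac1{4\pi}\int|\sigma(B)\circ\psi|^2\,d\tau .
\]
\end{cor}

In terms of curve operators, this is what the conjecture of Charles and March\'e \cite{CM} predicts for the support of $Z_r(E)$ and for its modulus at irreducible characters.

\section{The abelian representations}

The abelian characters are singular points of $X(\Sigma)$ and lie in no chart. Here we show that for a regular knot they carry a negligible part of $Z_r(E)$.

Let $J_n$ be the colored Jones polynomial, normalized to be $1$ on the unknot. Then
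\begin{equation}\label{jones}
|Z_r(E)_n|=|Z_r(E)_{r-n}|=\sqrt{2/r}\,\sin(nh)\,|J_n(e^{2\pi i/r})|,
\end{equation}
see \cite{CM}. Garoufalidis and L\^e \cite{GL} proved that, for every knot, $J_n(e^{c/n})$ is bounded uniformly for $n\geq1$ and $c$ in a neighborhood of $0\in\bC$. Also $\Delta(1)\neq0$, so no irreducible character has $\theta$ near $0$ or $\pi$. Hence there is a cutoff $B_0=\phi_0(T_\mu)$, supported in $0<\theta<\pi$ and with symbol $1$ on $X^i(E)$, such that
\begin{equation}\label{central}
Z[1-B_0]=O(1).
\end{equation}

Let $\kappa=\sum_j(2-\tr[\mu,\gamma_j])$, where the $\gamma_j$ are loops on $\Sigma$ that complete $\mu$ to a free basis of $\pi_1(H_1)$. We expand $\kappa$ in multicurves on $\Sigma$ minus a disk. On $X(E)$ it vanishes exactly at the abelian characters. Fix a compactly supported $\phi$ with $0\leq\phi\leq1$ and $\phi=1$ near $0$. For $\delta>0$ put
\[
P_\delta=\phi(T_\kappa/\delta),\qquad B_\delta=B_0(1-P_\delta).
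\]
The support of $B_\delta$ meets $X(E)$ in a compact subset of $X^i(E)$. Its symbol lies in $[0,1]$, and equals $1$ on any given compact subset of $X^i(E)$ once $\delta$ is small.

\begin{prop}\label{abelian}
If $K$ is regular, then
\[
\lim_{\delta\to0}\ \limsup_{r\to\infty}\ \frac1r\,\|Z_r(E)-Z[B_\delta]\|^2=0 .
\]
\end{prop}

By (\ref{central}) we need only estimate $Z[B_0P_\delta]$. This takes the rest of the section.

\subsection{Adding two handles}

Let $H_0$ be a handlebody of genus two, and let $E^+$ be the connected sum of $E$ with the double of $H_0$. It has the splitting $(H_1\natural H_0)\cup(C\natural\overline{H_0})$ of genus $g+2$, in which the two new relators are trivial. Let $B_*$ be a cutoff on the new summand of the surface with symbol $\phi_*(\tr[b_{g+1},b_{g+2}])$, where $\phi_*\geq0$ is nonzero and supported in $(-2,2)$.

At a fixed level a cutoff is a polynomial in skein operators. So the connected sum formula applies, and up to a phase
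\[
Z^+[B_0P_\delta B_*]=\eta^{-1}\langle B_*Z_r(H_0),Z_r(H_0)\rangle\,Z[B_0P_\delta],
\]
where $Z^+$ refers to $E^+$. The scalar on the right is asymptotic to $\eta^{-2}$ times the Haar integral of $\sigma(B_*)$, so it is $\asymp h^{-3}$.

Every character of $E^+$ in the support of $B_0B_*$ is irreducible, with $\mu$ not central. So Proposition \ref{integral} applies to it. Use a partition of unity that does not depend on $\delta$. For small $\delta$, we are left with finitely many pieces, each supported in a small neighborhood $U$ of a character whose restriction to $E$ is some $\rho_{\theta_0}$.

In such a neighborhood conjugate $\mu$ to $e^{\theta\bi}$, and let $p\in\bR^5$ parametrize a slice for the action of the remaining circle on $(b_{g+1},b_{g+2})$. With the notation of section \ref{model}, we can use $(q,z,p)$ in place of $y$ as variables of integration. This preserves (a) and (b), and $\cI=(q,\Omega)$.

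By (a), the kernel of the Hessian of $W$ in $(q,z,p)$ at the base point is $dq=0$. So the Hessian in $q$ is nondegenerate, and we integrate out $q$ by stationary phase. Since $\partial_qW\in\cI$, on the critical manifold $q$ is a smooth multiple of $\Omega$. Keep the name $W$ for the reduced phase. Then:
\begin{itemize}
\item $(\partial_zW,\partial_pW)$ and $\Omega$ generate the same ideal;
\item modulo this ideal, $\partial_\theta W\equiv\pm\ell(\theta,0,z)+\mathrm{const}$;
\item $\kappa\asymp|z|^2$.
\end{itemize}
Counting powers of $h$, the contribution of $U$ to $Z[B_0P_\delta]_n$ is
\begin{equation}\label{reduced}
h^{1/2-k}\int e^{iW(nh,z,p)/h}\big(\phi(\kappa/\delta)\,\alpha+o(1)\big)\,dz\,dp ,
\end{equation}
for a compactly supported amplitude $\alpha$ that does not depend on $\delta$. If $k=0$ this vector has bounded norm. As $K$ is regular, it remains to treat $k=1$.

\subsection{Roots of the Alexander polynomial}

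Write $\partial_zW=\Lambda\Omega$, where $\Lambda(\theta,z,p)$ is a smooth real $2\times2$ matrix. Both $\partial_zW$ and $\partial_pW$ vanish along $z=0$, so $\partial_pW=O(|z|^2)$. Fix $\theta\neq\theta_0$, so that $F(\theta,0)\neq0$, and let $z\to0$ in the inequality $|\Omega|\lesssim|\partial_zW|+|\partial_pW|$. We see that $\Lambda(\theta,0,p)^{-1}$ is uniformly bounded. By continuity the value $\Lambda_0$ of $\Lambda$ at the base point is invertible.

Put $z=\varrho e$ with $|e|=1$, and $w=\varrho^2$. For fixed $e$ and $p$ let
\[
I(\theta)=\int_0^\infty e^{iW/h}\,\phi(\kappa/\delta)\,\alpha\,dw .
\]
By (\ref{reduced}) and Minkowski's inequality it is enough to show that, uniformly in $e$ and $p$,
\begin{equation}\label{goal}
\lim_{\delta\to0}\ \limsup_{h\to0}\ \sum_n|I(nh)|^2=0 .
\end{equation}
The integrand is supported in $w\lesssim\delta$. The function $\kappa$ vanishes to second order along $z=0$. Hence the $\theta$-derivatives of $\phi(\kappa/\delta)\alpha$, and its total variation in $w$, are bounded independently of $\delta$. With $\delta=1$, the estimates below bound the sum in terms of finitely many derivatives of the amplitude. So they also dispose of the term $o(1)$ in (\ref{reduced}).

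{\em First case: $\partial_\theta F(\theta_0,0)\neq0$.} The Hessian of $\partial_\theta W$ in $z$ at the base point is $\Lambda_0$ composed with multiplication by $\partial_\theta F$, so it is invertible. At $\theta_0$ we have $\Omega=O(|z|^3)$, so it is also the Hessian of $\pm\ell$. The function $\ell$ is invariant under the circle, so this Hessian is a nonzero scalar. Hence $|\partial_w\partial_\theta W|\asymp1$ if $U$ is small, and each $\partial_w\partial_\theta^jW$ is bounded.

We follow H\"ormander's proof of the $L^2$ bound for oscillatory integral operators \cite[Chapter IX]{St}. Expand $|I|^2$ as an integral over $(w,w')$. The $\theta$-derivative of the phase $W(\theta,w)-W(\theta,w')$ has size $\asymp|w-w'|$ and is less than $\pi$. Its higher derivatives are $O(|w-w'|)$. Poisson summation in $n$ and two integrations by parts give
\[
\sum_n|I(nh)|^2\lesssim\iint_{w,w'\lesssim\delta}h^{-1}\Big(1+\frac{|w-w'|}h\Big)^{-2}dw\,dw'\lesssim\delta .
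\]

{\em Second case: $\partial_wF(\theta_0,0)\neq0$.} After multiplying $\Omega$ by a constant, $F=c(\theta)+wF_1(\theta,w)$ with $c(\theta_0)=0$ and $F_1(\theta_0,0)=1$. At the base point the cubic part in $z$ of $\partial_zW$ is $|z|^2\Lambda_0z$. Its curl vanishes only if $\Lambda_0$ is a scalar, so $\Lambda_0$ is one. The Hessian of $W$ at $z=0$ is $\Lambda$ composed with multiplication by $c$, and it is symmetric. So $|\operatorname{Im}c|\leq|c|/2$ if $U$ is small. Along the ray,
\[
2\,\partial_wW=e\cdot\Lambda(ce)+w\;e\cdot\Lambda(F_1e).
\]
The first term has size $\asymp|c|$, and its derivative in $\varrho$ is $O(|c|)$. The coefficient of $w$ is smooth in $\varrho$ and close to $\Lambda_0$.

It follows that there is a constant $N$ such that $|\partial_w^2W|\gtrsim1$ for $\varrho\geq N|c|$. By van der Corput's lemma \cite[Chapter VIII]{St}, this range contributes $O(h^{1/2})$ to $I$. The range $\varrho\leq N|c|$ has length $O(|c|^2)$ in $w$. There $\partial_wW$ has size $\asymp|c|$ and variation $O(|c|^2)$. So this range contributes $\lesssim\min(|c|^2,h/|c|)\leq h^{2/3}$.

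Thus $|I|^2\lesssim h$ uniformly in $\delta$, and the terms with $|nh-\theta_0|\leq\epsilon$ contribute $O(\epsilon)$ to (\ref{goal}). For $|\theta-\theta_0|\geq\epsilon$ and $\delta$ small in terms of $\epsilon$, the derivative $\partial_wW$ is bounded away from zero on the support of the integrand. Then $I=O(h)$, and these terms contribute $O(h)$. As $\epsilon$ is arbitrary, (\ref{goal}) holds. This proves Proposition \ref{abelian}. \qed

\section{The global formula and the seminorm}

We now assemble the local results. By Theorem \ref{local} and Proposition \ref{abelian}, every regular knot satisfies
\begin{equation}\label{linear}
Z_r(M)=\|Z_r(E)\|^2=O(r).
\end{equation}

\subsection{Proof of the conjecture}

\begin{theorem}[Global Formula]\label{global}
Let $K$ be a regular knot, for instance one with tame singularities. Suppose that all but finitely many irreducible characters are simple. Then the total Dubois torsion of $K$ is finite, and for every $f\in K_{-1}(T^2)$
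\[
\lim_{r\to\infty}\frac1r\,Z_r(M,f)=\frac1{4\pi}\int_{X^i(E)}f\,d\tau .
\]
\end{theorem}

\begin{proof}
By case (ii) of Theorem \ref{local},
\[
\lim_{r\to\infty}\frac1r\langle T_fZ[B_\delta],Z[B_\delta]\rangle=\frac1{4\pi}\int f\,\sigma(B_\delta)^2\,d\tau .
\]
For $f=1$ the left side stays bounded as $\delta\to0$, by (\ref{linear}) and Proposition \ref{abelian}. So the total torsion is finite. Now let $\delta\to0$, using Proposition \ref{abelian} on the left and dominated convergence on the right.
\end{proof}

\begin{theorem}\label{radical}
Let $K$ be a regular knot. Then (\ref{seminorm}) is finite and is a seminorm on $K_{-1}(T^2)$. Its radical is the ideal of a union of irreducible components of the $A$-curve. This union includes every component that contains the images of infinitely many simple characters. If every component does so, as it does under the hypotheses of Theorem \ref{global}, then the radical is $A(K)$.
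\end{theorem}

\begin{proof}
Finiteness follows from (\ref{linear}), and the seminorm axioms are then clear. By Lemma \ref{cutoff}, every sequence of levels has a subsequence along which $Z_r(M,f)/r\to\int f\,dm$ for all $f$, where $m$ is a finite positive measure on $X(T^2)$. Along it $\|T_fZ_r(E)\|^2/r\to\int|f|^2dm$. So $f$ is in the radical if and only if it vanishes almost everywhere for each such $m$. This is the same as $\|T_fZ_r(E)\|^2=o(r)$.

Split $B_\delta$ by a partition of unity, and use case (i) of Theorem \ref{local} and Proposition \ref{abelian}. We get
\[
\int|f|^2dm\leq\epsilon_\delta\max|f|^2+N_\delta\int|f|^2\sigma(B_\delta)^2\,d\tau ,
\]
with constants $N_\delta$ and $\epsilon_\delta$ independent of $f$, and $\epsilon_\delta\to0$ as $\delta\to0$. This extends to continuous $f$. Hence $m$ is absolutely continuous with respect to $\psi_*d\tau$. In particular it is carried by the $A$-curve and has no atoms. A polynomial therefore vanishes $m$-almost everywhere exactly when it vanishes on each component of positive measure. So the radical is the ideal of a union of components.

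Suppose that infinitely many simple characters map to a component $\Gamma$. They form a semialgebraic set, which must contain an open arc. Choose a cutoff $B$ whose support meets $X(E)$ only in this arc, and whose symbol is nonnegative and not identically zero there. By case (ii) of Theorem \ref{local} and Proposition \ref{abelian},
\[
\lim_{r\to\infty}\frac1r\langle T_fZ[B],T_fZ_r(E)\rangle=\frac1{4\pi}\int|f|^2\sigma(B)\,d\tau .
\]
If $f$ is in the radical, the left side is zero. Then $f$ vanishes on an arc of $\Gamma$, and so on all of $\Gamma$.
\end{proof}

\subsection{Examples continued}

By section \ref{examples}, the radical of (\ref{seminorm}) is the $A$-ideal for all twist knots and all torus knots. Theorem \ref{global} applies to all twist knots.

The total Dubois torsion of the trefoil is $4\pi/3$ \cite{FKB}, so Theorem \ref{global} gives $Z_r(M)\sim r/3$. On the other hand $Z_r(M)$ is the Turaev-Viro invariant of $E$ \cite{DKY}, which Chen and Yang \cite{CY} computed to be $\lfloor(r-2)/3\rfloor+1$.

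Some regularity is necessary. Let $M'$ be the double of the complement of the connected sum of two trefoils. The polynomials $J_n$ multiply under connected sum, so (\ref{jones}) and the Cauchy-Schwarz inequality give $Z_r(M')\geq\frac12Z_r(M)^2\sim r^2/18$. For this knot (\ref{seminorm}) is infinite on the empty skein. In fact a single singular character can have this effect.

\begin{prop}
Suppose that $\psi$ is injective off a finite subset of $X(E)$, and that some nonregular irreducible character is a limit of regular ones. Then $Z_r(M)/r\to\infty$.
\end{prop}

\begin{proof}
By curve selection, an open arc of regular characters ends at the nonregular one. By (\ref{torsion}), along this arc $d\tau$ is comparable to arclength divided by the norm of $\bigwedge^{3g-4}d\ba$. That norm is Lipschitz and vanishes at the endpoint, so the arc has infinite torsion. After shortening the arc, none of its points shares its image with another character. Given a compact subarc, choose a cutoff on $T^2$ whose symbol lies in $[0,1]$ and equals $1$ on the image of the subarc, and whose support has preimage inside the arc. By Lemma \ref{cutoff} and Corollary \ref{pillow}, $\liminf Z_r(M)/r$ is at least $1/4\pi$ times the torsion of the subarc, which is arbitrarily large.
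\end{proof}

One case of a regular knot is not decided by Theorem \ref{radical}. If every arc of $\psi(X^i(E))$ in some component of the $A$-curve is covered more than once, then the contributions of the sheets add with phases. We have not computed these phases, and we do not know whether the contributions can cancel identically.

\end{document}
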